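\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M_L}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stability of 2D Riemann solutions]{Asymptotic stability of two-dimensional Riemann solutions with interacting waves for scalar viscous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
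We study the large-time behavior of $u_t+f(u)_x+g(u)_y=\Delta u$, with an arbitrary smooth flux, toward two-dimensional Riemann solutions in which shocks and rarefaction waves interact. The data are large $L^1\cap L^\infty$ perturbations of a profile that is monotone along an open cone of directions. This includes two states separated by any Lipschitz graph with limiting slopes. We prove that near every ray $(x,y)=\xi t$ the solution approaches traveling waves of velocity $\xi$. The limit is a constant where the Riemann solution is continuous, and the planar viscous profile along regular curved shocks. Where two shocks merge, it is a non-planar Y-shaped wave, which we show exists and is unique up to translation. For $L^2\cap L^\infty$ perturbations we bound the distance between the viscous and inviscid graphs by $(\ln t/t)^{1/2}$ in self-similar variables, which is optimal in this generality. Weaker results are obtained without monotonicity.
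\end{abstract}

\maketitle

\section{Introduction and Main Results}

We study the large-time behavior of the viscous conservation law
\begin{equation}\label{eq}
u_t+f(u)_x+g(u)_y=\Delta u,\qquad u(0,\cdot)=u_0\in L^\infty(\R^2),
\end{equation}
where the flux $F=(f,g)$ is smooth. No convexity is assumed. We write $z=(x,y)$ and $e=(0,1)$. Suppose that at large distances $u_0$ approaches a function $U_0$ that is homogeneous of degree zero. The expected asymptotic state is then the entropy solution $U(z/t)$ of the Riemann problem
\begin{equation}\label{inv}
u_t+\dv F(u)=0,\qquad u(0,\cdot)=U_0 .
\end{equation}
Such solutions were constructed in \cite{Gu,Wa,ZZ}, and for curved initial discontinuities in \cite{Ya}. They contain curved shocks, fans absorbed by shocks, and points at which shocks merge. The vanishing viscosity theorem gives $u(t,t\,\cdot)\to U$ in $L^1_\loc$. It gives no pointwise information and does not see the shock layers, whose width is of order one.

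In one dimension, the description of $u$ by rarefaction waves and viscous shocks goes back to Gelfand \cite{Ge} and Il'in and Oleinik \cite{IO}; see also \cite{We,FS,GS}. Bressan, Caravenna and Shen \cite{BCS} recently identified the one-dimensional viscous patterns near a shock and near two merging shocks. In several dimensions the large-time theory has concentrated on a single planar wave: see \cite{Xi} for rarefactions and \cite{Go,HZ,KO} for shocks. Curved shocks are treated in \cite{GMWZ} in the small viscosity limit, on finite time intervals. The closest work is that of Huang, Qiu, Wang and Yang \cite{HQWY}. For $f=g=u^2/2$ they proved that the rarefaction wave issuing from an asymptotically linear curve $y=\varphi(x)$ with $1-\varphi'>d_0>0$ is stable, with rate $t^{-1/8+\eps}\ln^3t$. Their change of variables needs $f$ and $g$ to be proportional, and their sign condition excludes shocks. We know of no earlier large-time stability result for \eqref{eq} toward a two-dimensional pattern in which a shock meets another wave.

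Energy methods start from an approximate solution, and none is available here. The function $U$ is not explicit, the states on both sides of a shock vary, and the position of the viscous front is known only up to an error much larger than its width. Our proof uses no ansatz and has three parts.

First, we differentiate along the scaling family of \eqref{eq}. For the unperturbed solution $v$ this leads to the pointwise bound
\[
|v_t+t^{-1}z\cdot\nabla v|\le o(1)\,(v_y+t^{-1}).
\]
Thus $v$ nearly solves an elliptic equation at each large time. The tool is a form of Kuznetsov's doubling of variables \cite{Ku,CG}. Integrable perturbations are removed through the strict $L^1$ contraction, an idea that goes back to \cite{OR}.

Second, we carry the information contained in $U$ from the scale $t$ down to the scale $1$. As in De Giorgi's regularity theory, we improve the flatness of the level curves one scale at a time. The improvement comes from a barrier and two moment identities.

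Third, we identify the limits by Liouville theorems. The planar one uses a quotient of derivatives, in the spirit of \cite{BCN}.

We now state the results. Fix $L\ge1$, and let $\M$ be the set of bounded functions $v$ with $|v_x|\le Lv_y$ in the sense of distributions. We call $v_0\in\M$ a \emph{background} if $v_0(\kappa\,\cdot)\to U_0$ in $L^1_\loc$ as $\kappa\to\infty$ and, for every $\eps>0$,
\begin{equation}\label{con}
|z\cdot\nabla v_0|\le(\eps|z|+C_\eps)\,\partial_yv_0+\eps\qquad\text{as measures.}
\end{equation}
Every homogeneous element of $\M$ is a background. So is, for suitable $L$, every finite sum $\sum_jW_j(y-\varphi_j(x))$ of the following kind. Each $\varphi_j$ is Lipschitz and $\varphi_j'$ has limits at $\pm\infty$. Each $W_j$ is an upward step, or a smooth bounded nondecreasing function with $sW_j'(s)\to0$ as $|s|\to\infty$. Other directions of monotonicity are covered by a rotation.

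For $\xi\in\R^2$ put $\T(k)=f(k)-\xi_1k$ and $\G(k)=g(k)-\xi_2k$. A traveling wave $V(z-\xi t)$ of \eqref{eq} is a solution of
\begin{equation}\label{tw}
\T(V)_x+\G(V)_y=\Delta V .
\end{equation}
A \emph{limit of $u$ at $\xi$} is a locally uniform limit of $u(t_n+t,z_n+z)$ with $t_n\to\infty$ and $z_n/t_n\to\xi$. Every such sequence has a convergent subsequence. We denote by $U_*$ and $U^*$ the essential lower and upper limits of $U$. The \emph{blow-up} of $U$ at $\xi$ is the $L^1_\loc$ limit of $U(\xi+\rho\,\cdot)$ as $\rho\to0$, when it exists.

We call $\xi$ a \emph{regular shock point} if the blow-up equals $a$ for $y<px$ and $b>a$ for $y>px$, if $\T(a)\ne\T(b)$, and if
\[
\N(k):=\G(k)-\G(a)-p\,(\T(k)-\T(a))
\]
is positive on $(a,b)$ and has zeros of finite order at $a$ and $b$. Positivity is the strict Oleinik condition. Multiple zeros, that is, sonic shocks, are allowed. The condition on $\T$ says that $\xi\neq(F(b)-F(a))/(b-a)$. The viscous profile is $S(y-px)$, where
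\[
(1+p^2)S'=\N(S),\qquad S(0)=m:=(a+b)/2 .
\]

Next let $a<c<b$, and assume that $\T'>0$ and $(\G'/\T')'<0$ on $[a,b]$. Let $p_1,p_2,p_3$ be the quotients of the increments of $\G$ and $\T$ over $[a,c]$, $[c,b]$, $[a,b]$, so that $p_2<p_3<p_1$. Put
\[
\gamma_1(x)=\min(p_1x,p_3x),\qquad\gamma_2(x)=\max(p_2x,p_3x).
\]
Let $Y$ equal $a$ below $\gamma_1$, $c$ between $\gamma_1$ and $\gamma_2$, and $b$ above $\gamma_2$. Its three arms are regular shocks. We call $\xi$ a \emph{merging point} if the blow-up is $Y$, possibly after the reflection $x\mapsto-x$.

Finally, let $I$ be a compact interval containing the values of the data, and let $\K$ be the convex hull of $F'(I)$.

\begin{Thm}\label{mt}
Let $v_0$ be a background and $\xi\in\R^2$. Let $u_0\in L^\infty(\R^2)$ satisfy $u_0-v_0\in L^1(\Sigma)$, where $\Sigma$ is an open cone with vertex $0$ containing $\xi-\K$, for instance $\Sigma=\R^2$.
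\begin{itemize}
\item[(i)] Every limit of $u$ at $\xi$ is a traveling wave $V(z-\xi t)$ with $U_*(\xi)\le V\le U^*(\xi)$. In particular, if $\Sigma=\R^2$, then $u(t,t\,\cdot)\to U$ uniformly on every compact set of continuity points of $U$.
\item[(ii)] If $\xi$ is a regular shock point, there is a front $y=h(t,x)$ such that
\begin{equation}\label{unif}
\lim_{\rho\to0}\ \limsup_{t\to\infty}\ \sup_{|z/t-\xi|\le\rho}\big|u(t,z)-S(y-h(t,x))\big|=0 .
\end{equation}
Every limit at $\xi$ is $a$, $b$, or a translate of $S(y-px)$.
\item[(iii)] If $\xi$ is a merging point, then \eqref{tw} has a solution $V\in\M$ with $V(\rho\,\cdot)\to Y$ in $L^1_\loc$ as $\rho\to\infty$, and it is unique up to translation. There are points $z^*(t)$ with $z^*(t)/t\to\xi$ such that $u(t,z^*(t)+\cdot)\to V$ locally uniformly. Every limit at $\xi$ is one of $a,c,b$, a translate of one of the three planar profiles, or a translate of $V$.
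\end{itemize}
\end{Thm}

\begin{Rem}
Take $f=g=u^2/2$. The inviscid problem is then one-dimensional on the lines parallel to $(1,1)$, and can be solved explicitly.

(a) Suppose two states are separated by a Lipschitz graph whose limiting slopes lie on opposite sides of $1$. Then $U$ contains a fan absorbed by a curved shock. Every point is a continuity point or a regular shock point, so Theorem \ref{mt} identifies the limits at every $\xi$.

(b) Take arbitrary four-quadrant data and $\xi_1\ne\xi_2$. For $\Sigma$ we may take a half-plane bounded by the diagonal, which meets only three quadrants. Assign to the fourth quadrant the value of the opposite one if that lies between the other two values, and otherwise the one of those two values farther from it. The new data are monotone in both coordinates, hence a background after a rotation. Off the diagonal, every discontinuity of $U$ is a regular shock point or a merging point. So the theorem identifies the limits there for all four-quadrant problems.
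\end{Rem}

The second theorem gives a rate. The inviscid solution need not be self-similar.

\begin{Thm}\label{rate}
Let $u^R$ be the entropy solution with data $u_0^R\in\M$. Let $u_0=w_0+\phi_0$, where $\phi_0\in L^2\cap L^\infty$ and, for some $A>0$ and all $s\ge A$,
\[
u_0^R(z-se)-A/s\le w_0(z)\le u_0^R(z+se)+A/s .
\]
Then there is $C$ such that, with $\omega(t)=C(\ln t/t)^{1/2}$,
\begin{equation}\label{sand}
u^R(t,z-t\omega(t)e)-\omega(t)\le u(t,z)\le u^R(t,z+t\omega(t)e)+\omega(t),\qquad t\ge2,\ z\in\R^2 .
\end{equation}
\end{Thm}

\begin{Rem}
Let $u_0^R$ jump from $u_-$ to $u_+>u_-$ across a Lipschitz graph $y=\varphi(x)$, and let $g''(k)-\varphi'(x)f''(k)\ge d_0>0$ for $k\in[u_-,u_+]$. Then $u^R$ is a non-self-similar rarefaction wave with $0\le u^R_y\le1/(d_0t)$, and \eqref{sand} gives $\|u-u^R\|_{L^\infty}\le Ct^{-1/2}\ln^{1/2}t$. The data of \cite{HQWY} satisfy the hypothesis when $\varphi$ is Lipschitz. For general fluxes the order of $\omega$ is optimal, as $F=0$ and a planar step show.
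\end{Rem}

Without any monotonicity we prove the following weaker statements.

\begin{Thm}\label{gen}
\begin{itemize}
\item[(i)] Let $U_0$ be constant on finitely many sectors, and let $u_0(\kappa\,\cdot)\to U_0$ locally uniformly in the open sectors. Assume that, for some $C,\alpha>0$, all $\delta>0$ and all unit vectors $(\tau,\nu)\in\R\times\R^2$,
\[
|\{k\in I:|\tau+F'(k)\cdot\nu|<\delta\}|\le C\delta^\alpha .
\]
Then every limit of $u$ at $\xi$ lies between $U_*(\xi)$ and $U^*(\xi)$.
\item[(ii)] Let $F$ be arbitrary and $|\nabla u_0|(B_R)\le CR$ for $R\ge1$. Let $E_\eps(t)$ be the set of $z$ such that, on $B_{1/\eps}(z)$, $u(t,\cdot)$ has uniform distance at least $\eps$ from all constants and all bounded planar traveling waves. Then, for all $\eps,K>0$,
\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}|E_\eps(t)\cap B_{KT}|\,dt<\infty .
\]
\end{itemize}
\end{Thm}

\begin{Rem}
We do not identify the traveling waves at singular points of other kinds, such as the point $\xi=(F(b)-F(a))/(b-a)$ of a shock. We obtain no rate in \eqref{unif}. We do not prove Theorem \ref{mt} for data that are not monotone on the domain of dependence.
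\end{Rem}

Section 2 reduces the problem to a stationary one. Theorems \ref{mt} and \ref{rate} are proved in Sections 3 and 4, and Theorem \ref{gen} in the Appendix.

\section{Preliminaries and the reformulation of the problem}

\subsection{Preliminary lemmas}
We use the following standard facts. Bounded solutions of \eqref{eq} are smooth for $t>0$. For $t\ge1$ their derivatives are bounded in terms of $F$ and $\|u_0\|_\infty$. They obey the comparison principle and the $L^1$ contraction. If $w_t+\dv(\mathbf bw)\le\Delta w$, then $w_+$ satisfies the same inequality (Kato's inequality).

For $v\in\M$ we take a representative with $v(z')\ge v(z)$ whenever $y'-y\ge L|x'-x|$. The viscous and inviscid flows preserve $\M$. By the strong maximum principle, a nonconstant viscous solution in $\M$ has $v_y>0$. Bounded subsets of $\M$ are precompact in $L^1_\loc$. If $v_n\in\M$, $v_n\to v$ in $L^1_\loc$ and $z_n\to z$, then
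\begin{equation}\label{half}
v_*(z)\le\liminf v_n(z_n)\le\limsup v_n(z_n)\le v^*(z),
\end{equation}
because $v_n(z_n)$ lies between the averages of $v_n$ over small discs about $z\pm se$. If $\phi$ is $\Lambda$-Lipschitz on $B_1(z_0)$, then
\begin{equation}\label{int}
\phi(z_0)\le C(\Lambda^2J)^{1/3}+CJ,\qquad J=\int_{B_1(z_0)}\phi_+\,dz.
\end{equation}
Let $\Gamma_t(\zeta)=(4\pi t)^{-1}e^{-|\zeta|^2/4t}$.

\begin{Lem}\label{dbl}
Let $w(t,z,\zeta)\ge0$ have polynomial growth, be continuous for $t>0$, and attain its initial value in $L^1_\loc$. If $w_t+\dv_z(\mathbf bw)\le\Delta_\zeta w$ with $\mathbf b\in\K$, then for every disc $\Omega$
\[
\int_\Omega w(T,z,0)\,dz\le\int\Gamma_T(\zeta)\int_{\Omega-T\K}w(0,z,\zeta)\,dz\,d\zeta .
\]
\end{Lem}

\begin{proof}
Let $\psi=(1-j\operatorname{dist}(z,\Omega-(T-t)\K))_+$. Since $\K$ is convex, $\psi_t+\mathbf b\cdot\nabla\psi\le0$. Test with $\psi\,\Gamma_{T'-t}(\zeta)$, and let $T'\downarrow T$ and $j\to\infty$.
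\end{proof}

If $\bar u$ solves the equation with viscosity $\nu>0$, then $\bar u(t,z+\sqrt\nu\zeta)$ solves
\begin{equation}\label{lift}
w_t+\dv_zF(w)=\Delta_\zeta w .
\end{equation}
Kato's inequality and Lemma \ref{dbl} therefore give
\begin{equation}\label{kuz}
\int_\Omega(u-\bar u)_\pm(T,z)\,dz\le\int\Gamma_T(\zeta)\int_{\Omega-T\K}\big(u_0(z+\zeta)-\bar u_0(z+\sqrt\nu\zeta)\big)_\pm\,dz\,d\zeta .
\end{equation}
Letting $\nu\to0$, we obtain \eqref{kuz} with $\nu=0$ for entropy solutions $\bar u$.

\subsection{Stability of monotone solutions under integrable perturbations}

\begin{Prop}\label{L1}
If $v$ solves \eqref{eq} with data $v_0\in\M$ and $u_0-v_0\in L^1\cap L^\infty$, then $\|u(t)-v(t)\|_\infty\to0$.
\end{Prop}

\begin{proof}
Let $\tilde u,\tilde v$ be limits of the translates of $u,v$ along one sequence $(t_n,z_n)$ with $t_n\to\infty$. We must show that $\tilde u=\tilde v$ at $t=0$. For all $t\in\R$ we have $\|\tilde u(t)-\tilde v(t)\|_1\le M:=\|u_0-v_0\|_1$.

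Suppose $\tilde v$ is a constant $k$. Nash's inequality gives $\frac d{dt}\|\tilde u-k\|_2^2\le-\|\tilde u-k\|_2^4/(CM^2)$ on all of $\R$. Hence $\tilde u=k$.

Otherwise fix $s>0$ and put $w=u-v(t,\cdot+se)$. It solves a linear equation $\LL w:=w_t+\dv(\mathbf bw)-\Delta w=0$, and $\|w_+(t)\|_1\le M$. So $-\LL w_+$ is a nonnegative measure of finite total mass on $\{t\ge1\}$, and its translates tend to zero. Consequently the positive part of $\tilde w=\tilde u-\tilde v(t,\cdot+se)$ solves a linear parabolic equation with smooth coefficients.

The limits of $\tilde v(0,x,y)$ as $y\to\pm\infty$ are distinct and independent of $x$. Thus
\[
\int\big(\tilde v(0,z+se)-\tilde v(0,z)\big)\,dz=\infty,
\]
and $\tilde w(0,\cdot)$ is negative somewhere. The strong maximum principle gives $\tilde w_+(0,\cdot)\equiv0$. Letting $s\to0$ yields $\tilde u\le\tilde v$ at $t=0$. The opposite inequality is symmetric.
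\end{proof}

\subsection{The reformulation of the problem}\label{ref}
In this subsection and in Section 3, $v$ solves \eqref{eq} and its initial value is the background $v_0$.

\begin{Prop}\label{steady}
For all $\eps,K>0$ and all large $t$,
\[
|v_t+t^{-1}z\cdot\nabla v|\le\eps\,(v_y+t^{-1})\qquad\text{for }|z|\le Kt .
\]
\end{Prop}

\begin{proof}
Mollification changes $C_\eps$ in \eqref{con} by a bounded amount, and the constants below do not depend on the mollifier. So we may assume that $v_0$ is smooth with bounded derivatives, and that $\eps\le1$.

For every $\kappa>0$ the function $v(\kappa t,\kappa z+\sqrt\kappa\zeta)$ solves \eqref{lift}. Its derivative at $\kappa=1$ is
\[
Z=tv_t+(z+\zeta/2)\cdot\nabla v,
\]
where $v$ and its derivatives are evaluated at $(t,z+\zeta)$. With $\LL=\partial_t+\dv_z(F'(v)\,\cdot)-\Delta_\zeta$ we have $\LL Z=\LL v_y=0$ and
\[
\LL(1+C_1tv_y)=F''(v)\cdot\nabla v+C_1v_y\ge0,\qquad C_1=2L\max|F''| .
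\]
Hence Lemma \ref{dbl} applies to $w=(\pm Z-\lambda v_y-\eps(1+C_1tv_y))_+$ for any constant $\lambda$. At $t=0$, \eqref{con} gives
\[
|Z|\le(\eps|z|+C_\eps+C|\zeta|)\,v_y+\eps .
\]
Let $\Omega=B_1(z_0)$ with $|z_0|\le KT$, so that $|z|\le CT$ on $\Omega-T\K$. Choose $\lambda=C_2\eps T$ with $C_2$ large and independent of $\eps$. For large $T$, $w(0,z,\zeta)$ vanishes on $\Omega-T\K$ if $|\zeta|\le\eps T$. For other $\zeta$ its integral over that set is at most $CT|\zeta|$. Therefore $\int_\Omega w(T,z,0)\,dz\le CT^2e^{-\eps^2T/5}$.

The Lipschitz constant of $w(T,\cdot,0)$ on $\Omega$ is at most $CT$, so \eqref{int} gives $w(T,z_0,0)\le\eps$ for large $T$. Thus $|Z|\le C\eps Tv_y+2\eps$ at $(T,z_0,0)$. Divide by $T$ and rename $\eps$.
\end{proof}

Fix $\xi$. Let $w_n\in\M$ be bounded in every $C^k(\R^2)$, with $\partial_yw_n>0$, and let $R_n\to\infty$. We call $(w_n,R_n)$ \emph{almost stationary} if, for all $\eta,K>0$ and all large $n$, the pair $(w,R)=(w_n,R_n)$ satisfies
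\begin{equation}\label{as}
|\T(w)_x+\G(w)_y-\Delta w|\le\eta\,(w_y+R^{-1})
\end{equation}
for $|z|\le KR$. Its \emph{outer limit} is the $L^1_\loc$ limit of $w_n(R_n\,\cdot)$.

Suppose $U$ has a nonconstant blow-up $B$ at $\xi$. Let $t_n\to\infty$, $z_n/t_n\to\xi$ and $w_n=v(t_n,z_n+\cdot)$. The left side of \eqref{as} is then $|v_t+\xi\cdot\nabla v|$. Recall that $v(t,t\,\cdot)\to U$ in $L^1_\loc$. By Proposition \ref{steady}, if $R_n/t_n\to0$ slowly enough, then
\begin{equation}\label{red}
(w_n,R_n)\text{ is almost stationary with outer limit }B .
\end{equation}

The same diagonal argument lets us zoom in again. Let $(w_n,R_n)$ be almost stationary, $r_n\le R_n$, $r_n\to\infty$ and $w_n(r_n\,\cdot)\to W$. If $z_n/r_n\to\bar z$ and $W$ has a blow-up at $\bar z$, then for suitable $r_n'$ the sequence $(w_n(z_n+\cdot),r_n')$ is almost stationary with that blow-up as outer limit.

\section{The proof of Theorem \ref{mt}}

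\subsection{A barrier}
Let $Q_R=\{|x|\le R,\ |y|\le3LR\}$.

\begin{Lem}\label{bar}
Let $\theta,\delta\in(0,1]$ and $k_0+3\delta\le k_1\le k_0+1$. Let $w$ satisfy \eqref{as} in $Q_R$ with $\eta\le\theta\delta$. Let $\gamma\in C^2[-R,R]$ satisfy $|\gamma|\le2LR$, $|\gamma'|\le2L$, $|\gamma''|\le\theta$ and
\begin{equation}\label{trans}
\G'(k)-\gamma'(x)\T'(k)\ge14L^2\theta\qquad\text{for }k_0\le k\le k_1,\ |x|\le R .
\end{equation}
Suppose that $y\ge\gamma(x)$ on $Q_R\cap\{w\ge k_1\}$ and on $\partial Q_R\cap\{w\ge k_0\}$. Then
\[
y\ge\gamma(x)-\theta^{-1}\ln(1/\delta)\qquad\text{on }Q_R\cap\{w\ge k_0+3\delta\}.
\]
\end{Lem}

\begin{proof}
Choose a smooth $P$ with $P=\delta/(6LR)$ on $[k_0,k_0+\delta]$, $0\le P'\le\theta$ and $P(k)\ge\theta(k-k_0-2\delta)$. Put $\Lambda(k)=\int_k^{k_1}1/P$. Then $\Lambda(k_0)\ge6LR$ and $\Lambda(k_0+3\delta)\le\theta^{-1}\ln(1/\delta)$. It suffices to show that $\Xi=y-\gamma(x)+\Lambda(w)$ is nonnegative on $Q_R\cap\{k_0\le w\le k_1\}$.

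This holds on $\partial Q_R$ and where $w\in\{k_0,k_1\}$. A negative minimum is therefore interior. At such a point $\nabla w=P(w)(-\gamma',1)$, and $\Delta\Xi\ge0$ gives $\Delta w\le(2+4L^2)\theta P(w)$. Also $\eta/R\le6L\theta P(w)$. Now \eqref{as} yields $\G'(w)-\gamma'\T'(w)\le13L^2\theta$, contrary to \eqref{trans}.
\end{proof}

Applied to $-w(-z)$, the lemma gives a mirror statement. It bounds sublevel sets of $w$ from above when $\G'-\gamma'\T'\le-14L^2\theta$.

\subsection{Regular shocks}

\begin{Prop}\label{plan}
Let $(w_n,R_n)$ be almost stationary, and let its outer limit be a regular shock $(a,b,p)$. If $w_n(0)=m$, then $w_n\to S(y-px)$ in $C^\infty_\loc$. In general, every local limit of $w_n$ is $a$, $b$ or a translate of $S(y-px)$.
\end{Prop}

\begin{proof}
The second statement follows from the first. Indeed, $w_n(0,h_n)=m$ for some $h_n=o(R_n)$, and if $|h_n|\to\infty$, then monotonicity and \eqref{half} give a constant limit. So assume $w_n(0)=m$, and write $w,R$ for $w_n,R_n$.

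We use the coordinates $(x,s)$ with $s=y-px$. In these coordinates $|w_x|\le2Lw_s$ and
\begin{equation}\label{shear}
\T(w)_x+\N(w)_s=\mathcal Aw+\mathcal R,\qquad\mathcal A=(\partial_x-p\partial_s)^2+\partial_s^2,\qquad|\mathcal R|\le\eta(w_s+R^{-1}).
\end{equation}
By \eqref{half} we may also assume $a-\eta\le w\le b+\eta$ in $Q_R$. Here $\eta$ is as small as we wish when $n$ is large.

\step{1} \emph{The states on both sides.}
Let $q_-,q_+\ge1$ be the orders of the zeros of $\N$ at $a,b$. Fix a small $\delta_0>0$. For small $\theta>0$ put $\delta_\pm=\theta^{2/(2q_\pm-1)}$. Then
\begin{equation}\label{ord}
|\N|\le C\theta\delta_-^{1/2}\ \text{ on }[a-\delta_-,a+4\delta_-],\qquad
\N'\ge C^{-1}\theta\delta_-^{-1/2}\ \text{ on }[a+\delta_-,a+\delta_0],
\end{equation}
and symmetrically at $b$. Say that $w$ is \emph{flat at scale $r$} if, over $|x|\le r$, the set $\{a+\delta_0\le w\le b-\delta_0\}$ lies in $|s|\le\theta r$. For large $n$, $w$ is flat at all scales in $[R/10,R]$.

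Suppose $r_0(\theta)\le r\le R/20$ and $w$ is flat at all scales in $[2r,R]$. Apply Lemma \ref{bar} with
\[
\delta=\delta_-,\qquad k_0=a+\delta_-,\qquad k_1=a+\delta_0,\qquad\gamma=px-\theta\sqrt{x^2+4r^2}.
\]
Condition \eqref{trans} follows from \eqref{ord}. The hypothesis on $\{w\ge k_1\}$ follows from flatness, and the one on $\partial Q_R$ from the outer limit. Apply the mirror statement at $b$. With $D=6\theta r$ and $r_0(\theta)$ large, we obtain for $|x|\le5r$
\begin{equation}\label{outer}
w<a+4\delta_-\quad\text{if }s\le-D,\qquad w>b-4\delta_+\quad\text{if }s\ge D .
\end{equation}

\step{2} \emph{Improvement of flatness.}
We show that $w$ is also flat at all scales in $[r,2r]$. Below, $o(1)$ tends to zero with $\theta$, uniformly for $r\ge r_0(\theta)$ and $n\ge n_0(\theta)$. Let $\chi(s)$ be a standard cutoff, equal to $1$ on $[-D,D]$ and supported in $[-2D,2D]$. Put
\[
I_0(x)=\int\chi\T(w)\,ds,\qquad I_1(x)=\int s\chi\T(w)\,ds,\qquad\mathcal W(x)=\int_{-D}^D\N(w)_+\,ds .
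\]
Let $\psi$ be $\chi$ or $s\chi/D$. Integrate \eqref{shear} against $\psi$ over $x_1<x<x_2$, where $|x_i|\le4r$. Since $\int|\nabla w|\,ds\le C$, the term $\mathcal Aw$ contributes $O(1+r/D)$ after one integration by parts, and $\mathcal R$ contributes $O(\eta r)$. By \eqref{ord} and \eqref{outer}, the part $|s|\ge D$ of $\iint\psi'\N(w)$ is $o(\theta r)$. The negative part of $\N(w)$ contributes $O(\eta r)$. All these terms are $o(D)$. Hence
\begin{equation}\label{mom}
I_0(x_2)-I_0(x_1)=o(D),\qquad I_1(x_2)-I_1(x_1)=\int_{x_1}^{x_2}\mathcal W\,dx+o(D^2).
\end{equation}

Let $s=h(x)$ be the curve $\{w=m\}$, so that $h(0)=0$ and $|h|<D$. Let $\ell_\eps(x)$ be the length of the interval $\{s:a+\eps\le w\le b-\eps\}$. Call a section $x$ \emph{sharp} if $\ell_\eps(x)=o(D)$ for every fixed $\eps>0$. On a sharp section, $w$ is within $o(D)$ in $L^1(-2D,2D)$ of the step from $a$ to $b$ at $h(x)$. With $\tau=\T(b)-\T(a)\neq0$, this gives
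\begin{equation}\label{sharp}
I_0(x)=c_0-\tau h(x)+o(D),\qquad I_1(x)=c_1-\tfrac12\tau h(x)^2+o(D^2),
\end{equation}
where $c_0,c_1$ do not depend on $x$.

Since $|I_1|\le CD^2$, \eqref{mom} gives $\int_{-4r}^{4r}\mathcal W\le CD^2$. So there are $x_1\in[-4r,-3r]$ and $x_2\in[3r,4r]$ with $\mathcal W(x_i)\le CD^2/r=o(D)$. These sections are sharp, because $\N>0$ on $(a,b)$. The first identities in \eqref{mom} and \eqref{sharp} give $h(x_2)-h(x_1)=o(D)$. The second ones then give
\[
\int_{-3r}^{3r}\mathcal W\,dx=o(D^2).
\]
Let $|x|\le2r$. By cone monotonicity, $\{a+\eps\le w\le b-\eps\}$ contains a rhombus of area $\ell_\eps(x)^2/(4L)$ lying over $[-3r,3r]$. Thus $\ell_\eps(x)^2\le C_\eps\int_{-3r}^{3r}\mathcal W$, and all sections $|x|\le2r$ are sharp, uniformly in $x$. By \eqref{mom} and \eqref{sharp}, $h(x)=o(D)$ on these sections. Also $\ell_{\delta_0}(x)=o(D)$. For small $\theta$ this proves flatness at all scales in $[r,2r]$.

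By induction, flatness and \eqref{outer} hold for all $r\in[r_0(\theta),R/20]$ when $n$ is large.

\step{3} \emph{A Liouville theorem.}
A subsequence of $w_n$ converges in $C^\infty_\loc$ to a solution $V\in\M$ of \eqref{tw} with $a\le V\le b$. Steps 1 and 2 apply to every bounded translate of $w_n$ that equals $m$ at the origin. So, for every small $\theta$, $V$ satisfies \eqref{outer} (with weak inequalities) at all scales $r\ge r_0(\theta)$ about every point of $\{V=m\}$. In particular $V_s>0$. If $s=h(x)$ now denotes the curve $\{V=m\}$, then, uniformly in $x$,
\begin{equation}\label{tight}
V(x,h(x)+s)\to\begin{cases}a,&s\to-\infty,\\ b,&s\to+\infty,\end{cases}\qquad
\frac{h(x+r)-h(x)}r\to0\quad(r\to\infty).
\end{equation}

Both $V_x$ and $V_s$ are annihilated by $\LL=\partial_x(\T'(V)\,\cdot)+\partial_s(\N'(V)\,\cdot)-\mathcal A$. Their quotient $q=V_x/V_s$ is bounded, and
\[
\LL(q^2V_s)=-2V_s|\nabla q|^2,
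\]
where $\nabla=(\partial_x-p\partial_s,\partial_s)$. The function $E(x)=\int q^2V_s\,ds$ is bounded. Test with a cutoff in $x$ and a cutoff in $s$ of diverging width. This gives
\begin{equation}\label{diss}
\iint_{|x|\le j}V_s|\nabla q|^2\,dx\,ds\le C\int_{j\le|x|\le j+1}E\,dx\le C .
\end{equation}
So the total integral on the left is finite. Any limit of translates of $V$ along points $(x_j,h(x_j))$ with $|x_j|\to\infty$ therefore has constant $q$, and \eqref{tight} forces this constant to be $0$. By the first part of \eqref{tight}, $E(x)\to0$ as $|x|\to\infty$. Now \eqref{diss} shows that $q$ is constant, hence zero. Thus $V=V(s)$, and integrating \eqref{tw} once gives $V=S$.
\end{proof}

\subsection{Merging shocks}
Let $\xi$ be a merging point. The characteristic slope $\lambda=\G'/\T'$ satisfies
\begin{equation}\label{lax}
\lambda(a)>p_1>\lambda(c)>p_2>\lambda(b).
\end{equation}
We fix $\delta_0$ small, and then $\theta$ small. For a function close to $Y$, let $y=h_1(x)$ and $y=h_2(x)$ be its level curves at the values $(a+c)/2$ and $(c+b)/2$.

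\begin{Prop}\label{merge}
Let $(w_n,R_n)$ be almost stationary with outer limit $Y$. After translating $w_n$ by suitable vectors of size $o(R_n)$, we have $w_n(r_n\,\cdot)\to Y$ in $L^1_\loc$ for every sequence $r_n\to\infty$ with $r_n\le R_n$.
\end{Prop}

\begin{proof}
\step{1} \emph{The center.}
Let $d_n=h_2-h_1$ for $w_n$, and let $H$ be the value of this gap for the planar profile joining $a$ to $b$. Suppose $r_n\to\infty$, $r_n\le R_n$ and $w_n(r_n\,\cdot)\to Y(\cdot-z^*)$. Let $x_n/r_n\to\bar x$. By \eqref{half}, and by Proposition \ref{plan} after zooming in,
\begin{equation}\label{gap}
d_n(x_n)\to\infty\quad\text{if }\bar x<x^*,\qquad d_n(x_n)\to H\quad\text{if }\bar x>x^* .
\end{equation}
Taking $r_n=R_n$, we can translate by $o(R_n)$ so that $h_1(0)=0$ and $d_n(0)=H+1$.

\step{2} \emph{Rigidity.}
Say that $w_n$ is \emph{flat at scale $r$} if, for $|x|\le r$, its level curves at $a+\delta_0$ and $c-\delta_0$ are within $\theta r$ of $\gamma_1$, and those at $c+\delta_0$ and $b-\delta_0$ are within $\theta r$ of $\gamma_2$. Suppose that $r_n\to\infty$, $r_n=o(R_n)$, and that $w_n$ is flat at all scales in $[r_n,R_n]$. We claim that $w_n(r_n\,\cdot)\to Y$.

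A subsequence converges to some $W\in\M$ with values in $[a,b]$. Multiplying the expression in \eqref{as} by derivatives of convex functions of $w_n$, we see that $W$ is an entropy solution of $\T(W)_x+\G(W)_y=0$.

Put $\langle x\rangle=\sqrt{x^2+r_n^2}$. For small $\delta$, apply Lemma \ref{bar} with
\begin{itemize}
\item $(k_0,k_1)=(a+\delta,a+\delta_0)$ and $\gamma$ a mollification of $\gamma_1-2\theta\langle x\rangle$ on a large fixed scale;
\item $(k_0,k_1)=(c+\delta,c+\delta_0)$ and $\gamma=p_2x-\theta\langle x\rangle$.
\end{itemize}
Apply the two mirror statements at $b$ and $c$ as well. Condition \eqref{trans} follows from \eqref{lax}. The other hypotheses follow from flatness, the outer limit, and the inequalities $\gamma_2\ge p_2x$ and $\gamma_1\le p_1x$. Let $n\to\infty$ and then $\delta\to0$. We find that $W=Y$ at all points with $x<0$ whose vertical distance from $\gamma_1$ and $\gamma_2$ exceeds $C\theta(1+|x|)$.

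Regard $x$ as time. The potential $\psi$, with $\psi_y=\T(W)$ and $\psi_x=-\G(W)$, is convex in $y$ and is a viscosity solution of a Hamilton--Jacobi equation. For $x\ge x_0$, Hopf's formula \cite{BE} gives
\[
\psi(x,y)=\max_{a\le k\le b}\{\T(k)y-\G(k)(x-x_0)-\psi_0^*(\T(k))\},
\]
where $\psi_0^*$ is the Legendre transform of $\psi(x_0,\cdot)$. Let $x_0$ be large and negative. On each of $[\T(a),\T(c)]$ and $[\T(c),\T(b)]$, the slope of $\psi_0^*$ varies by at most $C\theta|x_0|$. On the other hand, $\G$ is a uniformly concave function of $\T$. So for $x\ge x_0/2$ the maximum is attained at $a$, $c$ or $b$. Since $x_0$ is arbitrary, $W=Y(\cdot-z^*)$ for some $z^*$. By \eqref{gap} and $d_n(0)=H+1$ we have $x^*=0$. Then $h_1(0)=0$ gives $z^*=0$, which proves the claim.

\step{3}
Let $\bar r_n\ge1$ be the least number such that $w_n$ is flat at all scales in $[\bar r_n,R_n]$. The outer limit gives $\bar r_n=o(R_n)$. If $\bar r_n\to\infty$ along a subsequence, Step 2 makes $w_n$ flat on $[\bar r_n/2,\bar r_n]$, a contradiction. So $\bar r_n$ is bounded, and Step 2 applies to every $r_n\to\infty$ with $r_n=o(R_n)$. If $r_n$ is comparable to $R_n$, the assertion is the hypothesis.
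\end{proof}

\begin{Prop}\label{uniq}
Up to translation, \eqref{tw} has at most one solution $V\in\M$ with $V(\rho\,\cdot)\to Y$ as $\rho\to\infty$.
\end{Prop}

\begin{proof}
\step{1} \emph{Exponential tails.}
We have $a\le V\le b$ by \eqref{half}. By Proposition \ref{plan}, $V$ converges to the planar profiles along the three arms. Hence $h_i'\to p_i$ as $x\to-\infty$ and $h_i'\to p_3$ as $x\to+\infty$. Moreover the level curves at $a+\delta_0$ and $c-\delta_0$ stay at bounded distance from $h_1$, and those at $c+\delta_0$ and $b-\delta_0$ stay at bounded distance from $h_2$.

Apply Lemma \ref{bar} with $\eta=0$ and $\gamma=\tilde h-C-\eps\sqrt{1+x^2}$. For $k_0=a+\delta$, let $\tilde h$ be a mollification of $h_1$ on a large fixed scale. For $k_0=c+\delta$, let it be such a mollification of $h_2|_{x\le0}$, continued with slope $p_2$. Then $\tilde h'\le p_1+\theta$ and $\tilde h'\le p_2+\theta$, respectively, so \eqref{trans} holds. The term with $\eps$ ensures the hypothesis on $\partial Q_R$ for large $R$. Let $R\to\infty$ and then $\eps\to0$. Since $\delta$ is arbitrary, this and the mirror statements give
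\begin{align*}
V-a&\le Ce^{\theta(y-h_1)},& b-V&\le Ce^{-\theta(y-h_2)}&&\text{for all }x,\\
V-c&\le Ce^{\theta(y-h_2)},& c-V&\le Ce^{-\theta(y-h_1)}&&\text{for }x\le0 .
\end{align*}
Interior elliptic estimates give the corresponding decay of $\nabla V$.

\step{2} \emph{The incoming shifts.}
The field $(\T(V)-\T(Y)-V_x,\ \G(V)-\G(Y)-V_y)$ is divergence free. On the line $y=p_3x$ it decays exponentially as $x\to-\infty$. Hence
\[
\int_{-\infty}^{p_3x}\big(\T(V)-\T(Y)-V_x\big)\,dy
\]
has a finite limit as $x\to-\infty$. By Step 1 and dominated convergence, this integral equals $-(\T(c)-\T(a))(h_1(x)-p_1x)$ plus a constant plus $o(1)$. So $h_1(x)-p_1x$ converges, and likewise $h_2(x)-p_2x$. Since $p_1\ne p_2$, a translation makes both limits zero.

\step{3}
Let $V_1,V_2$ be two solutions normalized in this way, and put
\[
E(x)=\int|V_1-V_2|\,dy,\qquad J(x)=\int|\T(V_1)-\T(V_2)|\,dy .
\]
Then $C^{-1}E\le J\le CE$ and $E\le C(1+|x|)$, and $E\to0$ as $x\to-\infty$. Kato's inequality gives $J'\le E''$. Thus $E'-J$ is nondecreasing. Its limit at $-\infty$ must be $0$, because $E$ and $J$ tend to $0$ there. So $E'\ge C^{-1}E$, and the linear bound forces $E\equiv0$.
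\end{proof}

\subsection{The proof of Theorem \ref{mt}}
Let $\hat u$ solve \eqref{eq} with data $u_0$ in $\Sigma$ and $v_0$ outside. Let $\Omega=B_1(z_0)$ with $|z_0/T-\xi|\le\rho$. If $\rho$ is small and $T$ is large, then $\Omega-T\K+\zeta\subset\Sigma$ for $|\zeta|\le\rho T$. By \eqref{kuz} with $\nu=1$ and \eqref{int}, $(u-\hat u)(T,z_0)\to0$ uniformly in such $z_0$. By Proposition \ref{L1}, $\hat u-v\to0$ uniformly. It therefore suffices to prove the theorem for $v$.

(i) By Proposition \ref{steady}, every limit at $\xi$ is annihilated by $\partial_t+\xi\cdot\nabla$. The bounds follow from \eqref{half} applied to $v(t_n,t_n\,\cdot)$.

(ii) Define $h$ by $v(t,x,h(t,x))=m$. Let $t_n\to\infty$, $z_n/t_n\to\xi$ and $h_n=h(t_n,x_n)$. Then $(x_n,h_n)/t_n\to\xi$ by \eqref{half}. By \eqref{red} and Proposition \ref{plan}, $v(t_n,x_n,h_n+s)\to S(s)$ locally uniformly in $s$. By monotonicity and (i), it follows that $v(t_n,z_n)-S(y_n-h_n)\to0$, whether or not $y_n-h_n$ is bounded. This is \eqref{unif}. The list of limits is given by Proposition \ref{plan}.

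(iii) Let $t_n\to\infty$ and $z_n/t_n\to\xi$. By \eqref{red} and Proposition \ref{merge} there are points $z_n^*$ with $z_n^*/t_n\to\xi$ such that $v(t_n,z_n^*+\cdot)$ is close to $Y$ at all large scales up to $R_n$. A subsequence converges to a solution $V\in\M$ of \eqref{tw}, and a diagonal argument gives $V(\rho\,\cdot)\to Y$. By Proposition \ref{uniq}, $V$ is independent of the sequence up to translation. Since $t_n$ was arbitrary, the points $z^*(t)$ exist.

If $z_n-z_n^*$ is bounded, the limit along $z_n$ is a translate of $V$. Otherwise apply Proposition \ref{merge} with $r_n=|z_n-z_n^*|$. Then $(z_n-z_n^*)/r_n$ accumulates inside a sector of $Y$ or on an arm. In the first case \eqref{half} gives a constant. In the second we zoom in and apply Proposition \ref{plan}. \qed

\section{The proof of Theorem \ref{rate}}

We prove the upper bound at a large time $T$. The lower bound is symmetric, and bounded $T$ is covered by enlarging $C$. Let $v$ solve \eqref{eq} with data $u_0^R$.

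\step{1} \emph{Comparison of $v$ and $u^R$.}
We have $u_0^R(z+\zeta)\le u_0^R(z+re)$ for $|\zeta|\le r/(2L)$. Take $r=10L\sqrt{T\ln T}$. By \eqref{kuz} with $\nu=0$,
\[
\int_{B_1(z_0)}\big(v(T,z)-u^R(T,z+re)\big)_+\,dz\le CT^2e^{-r^2/(16L^2T)}\le CT^{-3}.
\]
On $B_1(z_0)$ we have $u^R(T,z+re)\le u^R(T,z_0+(r+2L)e)$. So \eqref{int} gives
\begin{equation}\label{vR}
v(T,z_0)\le u^R(T,z_0+(r+2L)e)+C/T .
\end{equation}

\step{2} \emph{A family of supersolutions.}
Let $\delta=K(\ln T/T)^{1/2}\le1$, where $K\ge1$ is to be chosen. For $\theta\in\R$ put
\[
v^\theta(t,z)=v\big(t,z+(2A/\delta+C_1\theta t)e\big)+\theta .
\]
If $C_1$ is large, then $v^\theta$ is a supersolution of \eqref{eq} for $0\le\theta\le3$, because
\[
C_1\theta v_y+(F'(v+\theta)-F'(v))\cdot\nabla v\ge0 .
\]
So $\mu(t,\theta)=\int(u-v^\theta)_+\,dz$ is nonincreasing in $t$ for these $\theta$. The hypothesis with $s=2A/\delta$ gives
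\[
\mu(0,\delta)\le\int(\phi_0-\delta/2)_+\,dz\le C/\delta .
\]
Since $\partial_\theta v^\theta\ge1$, the relation $u=v^\Theta$ defines a smooth function $\Theta(t,z)$ for $t>0$. Let $\beta$ be smooth, supported in $[2\delta,3\delta]$, with $0\le\beta\le1$. Put
\[
E=\int_{-\infty}^\Theta\beta(\theta)(u-v^\theta)\,d\theta,\qquad
Q=\int_{-\infty}^\Theta\beta(\theta)\big(F(u)-F(v^\theta)\big)\,d\theta .
\]
At $\theta=\Theta$ we have $\nabla(u-v^\theta)=\partial_\theta v^\theta\,\nabla\Theta$. Differentiation therefore gives
\[
E_t+\dv Q-\Delta E\le-\beta(\Theta)|\nabla\Theta|^2 .
\]
Moreover $|Q|\le CE$ and $\int E\,dz\le\delta\mu(0,\delta)\le C$. Integrate over $[T/2,T]\times\R^2$ and let $\beta$ increase to the indicator of $(2\delta,3\delta)$. We find a time $t_0\in[T/2,T]$ at which $\phi=\min\{1,(\Theta-2\delta)_+/\delta\}$ satisfies
\[
\int|\nabla\phi|^2\,dz\le\frac C{T\delta^2}=\frac C{K^2\ln T},\qquad
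|\{\phi>0\}|\le\frac{\mu(t_0,\delta)}\delta\le CT .
\]
Here $C$ does not depend on $K$.

\step{3} \emph{A capacity estimate.}
By the P\'olya--Szeg\H o inequality and the formula for the capacity of an annulus,
\[
|\{\phi=1\}|\le|\{\phi>0\}|\exp\big(-4\pi/\|\nabla\phi\|_2^2\big).
\]
For large $K$ the right side is at most $CT^{-3}$. Hence $\mu(T,3\delta)\le\mu(t_0,3\delta)\le CT^{-3}$, and \eqref{int} gives $u\le v^{3\delta}+C/T$ at time $T$. The shift in $v^{3\delta}$ is $2A/\delta+3C_1\delta T\le C\delta T$. Together with \eqref{vR}, this proves \eqref{sand}. \qed

\section{Appendix}

Here we prove Theorem \ref{gen}.

\begin{proof}[Proof of (i)]
We use Silvestre's local estimate \cite{Si}. Under the stated condition on $F$, every bounded nonnegative entropy subsolution $w$ in a space-time ball $B_2$ satisfies
\[
\|w\|_{L^\infty(B_1)}\le C\|w\|_{L^1(B_2)}^\gamma,
\]
where $C$ and $\gamma>0$ depend only on the flux and the bound for $w$.

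For large $T$, let $\bar u$ be the entropy solution whose value at $(0,z)$ is the essential supremum of $u_0$ over $B_{T^{2/3}}(z)$. By \eqref{kuz} with $\nu=0$, the integral of $(u-\bar u)_+(T,\cdot)$ over any unit disc is at most $CT^2e^{-T^{1/3}/4}$. As $T\to\infty$, $\bar u(0,T\,\cdot)\to U_0$ in $L^1_\loc$, so $\bar u(Tt,Tz)\to U(z/t)$ in $L^1_\loc$.

Fix $k>U^*(\xi)$. The subsolution $(\bar u(Tt,Tz)-k)_+$ tends to zero in $L^1$ on a fixed ball about $(1,\xi)$. By Silvestre's estimate it tends to zero uniformly on a smaller ball. Now \eqref{int} shows that every limit of $u$ at $\xi$ is at most $k$. The lower bound is symmetric.
\end{proof}

\begin{proof}[Proof of (ii)]
The vector $W=(u_t,\nabla u)$ is annihilated by $\LL=\partial_t+\dv(F'(u)\,\cdot)-\Delta$. By Kato's inequality, $\mu=-\LL|W|$ is a nonnegative measure. The weighted $L^1$ contraction and interior estimates for $\nabla u$ give $\int_{B_R}|W(1,z)|\,dz\le CR$ for $R\ge1$. Testing with $e^{-\sqrt{1+|z|^2}/T}$ and applying Gronwall's inequality, we obtain
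\begin{equation}\label{mu}
\mu([1,3T]\times B_{2KT})\le CT .
\end{equation}

We claim that there is $\rho=\rho(\eps)$ such that
\[
\mu([t-\rho,t+\rho]\times B_\rho(z))\ge1/\rho\qquad\text{whenever }t\ge2\rho\text{ and }z\in E_\eps(t).
\]
Otherwise, translates of $u$ about points of these sets converge to an entire solution for which $\LL|W|=0$. Choose a unit vector $\nu\in\R^3$ with $|W|=\nu\cdot W$ at the origin. The nonnegative solution $|W|-\nu\cdot W$ then vanishes for $t\le0$, by the strong maximum principle. So for $t\le0$ the limit depends only on $\nu\cdot(t,z)$. It is therefore a constant or a planar traveling wave, contrary to the definition of $E_\eps$.

Integrate the claim over $t\in[T,2T]$ and $z\in E_\eps(t)\cap B_{KT}$. Fubini's theorem and \eqref{mu} give the result.
\end{proof}

\end{document}
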